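# A SHORT PROOF OF THE OPTIMAL HOEFFDING BOUNDS FOR REVERSIBLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

We give a short proof of both tail bounds of León and Perron for sums $\sum_{k=1}^n f(X_k)$ along a finite reversible Markov chain. They follow from a single fact: a certain likelihood ratio of two Bernoulli samples, evaluated along the chain, has expectation at most one. The best value of its parameter gives the optimal bound, and an explicit value gives the Gaussian one.

**0. Introduction.** Let $(X_k)$ be a stationary Markov chain on a finite set $E$, whose transition matrix $P$ is irreducible and reversible with respect to $\pi$. Given $f:E\to[0,1]$, put $\mu=\pi(f)=\sum_i\pi_if(i)$ and $S_n=\sum_{k=1}^nf(X_k)$. We want to bound, for a fixed sample size,

$$\mathbb P_\pi[S_n\ge n(\mu+\varepsilon)].\tag{1}$$

We assume $\mu>0$, since otherwise $S_n=0$. Throughout, $\bar a$ stands for $1-a$.

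The independent case goes back to Hoeffding (1963). Spectral bounds for Markov chains were found by Gillman (1993), Dinwoodie (1995) and Lezaud (1998), and Kahale (1997) gave an asymptotically optimal one for indicator functions. León and Perron (2004) proved the theorem below by comparing $(X_k)$ with a two-state chain and computing the rate function of that chain. Miasojedow (2014) and Fan, Jiang and Sun (2021) carried this comparison over to general state spaces and nonreversible chains. Rao (2019) has a short proof of a Gaussian bound, with a loss in the constant. The simplest sharp argument we know is that of Kachaiev (2026), which yields (3), in terms of the absolute spectral gap, but does not cover (2).

THEOREM 1 [León and Perron (2004)]. *Let $\lambda_2$ be the second largest eigenvalue of $P$ and let $\lambda=\max(0,\lambda_2)$. For every $n\ge1$ and every $\varepsilon>0$ such that $x=\mu+\varepsilon<1$,*

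$$\mathbb P_\pi[S_n\ge nx]\le\left[\frac{\mu+\bar\mu\lambda}{1-2\bar x/(1+\sqrt\Delta)}\right]^{nx}\left[\frac{\bar\mu+\mu\lambda}{1-2x/(1+\sqrt\Delta)}\right]^{n\bar x}\tag{2}$$

$$\le\exp\left\{-2\,\frac{1-\lambda}{1+\lambda}\,n\varepsilon^2\right\},\tag{3}$$

*where*

$$\Delta=1+\frac{4\lambda x\bar x}{\mu\bar\mu(1-\lambda)^2}.$$

Our proof rests on a change of parameter. Instead of estimating $\mathbb E_\pi[e^{tS_n}]$ for a given $t$, we choose $p\in[\mu,1)$, put $q=\lambda p+\bar\lambda\mu$, and show that

$$\mathbb E_\pi\big[(p/q)^{S_n}(\bar p/\bar q)^{\,n-S_n}\big]\le1.\tag{4}$$

The resulting exponent is an elementary integral, from which (3) can be read off. The symmetrization, Cauchy–Schwarz and convexity steps that lead to (4) are taken from the works above, as detailed in Section 3. What we believe to be new is the parametrization, with the derivation of (2) and (3) that it allows.

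Section 1 studies the exponent, by one-variable calculus. Section 2 proves (4) and then Theorem 1. These two sections contain the whole proof and use no result from the papers cited. Section 3 compares it with the earlier proofs, and the Appendix shows that the same formulas give the optimality of (2).

**1. Study of the exponent.** Fix $0\le\lambda<1$ and $0<\mu<x<1$, with $\varepsilon=x-\mu$. To each $p\in[\mu,1)$ we attach

$$q=\lambda p+\bar\lambda\mu,\qquad\text{so that}\qquad\bar q=\lambda\bar p+\bar\lambda\bar\mu\quad\text{and}\quad\mu\le q\le p,$$

and we define

$$J(p)=x\log\frac pq+\bar x\log\frac{\bar p}{\bar q}=\int_q^p\frac{x-y}{y\bar y}\,dy.\tag{5}$$

The two expressions agree because $x/y-\bar x/\bar y=(x-y)/(y\bar y)$.

PROPOSITION 1. *The function $J$ has a maximum $I$ on $[\mu,1)$. The right-hand side of (2) equals $e^{-nI}$, and*

$$I\ge2\,\frac{1-\lambda}{1+\lambda}\,\varepsilon^2.$$

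PROOF. First take $p=\mu+\varepsilon/(1+\lambda)$. Then $p\le x$, $\;p-q=\varepsilon(1-\lambda)/(1+\lambda)$, and the midpoint of $[q,p]$ is $x-\varepsilon/2$. Since $y\bar y\le1/4$,

$$J(p)\ge4\int_q^p(x-y)\,dy=4(p-q)\,\frac\varepsilon2=2\,\frac{1-\lambda}{1+\lambda}\,\varepsilon^2.\tag{6}$$

So $J$ takes a positive value, while $J(\mu)=0$ and $J(p)\to-\infty$ as $p\to1$. It therefore attains its maximum at an interior point, and (6) is the stated lower bound.

Now let $p$ be such a point. There the derivative

$$J'(p)=\bar\lambda\left(\frac{x\mu}{pq}-\frac{\bar x\bar\mu}{\bar p\bar q}\right)\tag{7}$$

vanishes, which means that one number $c>0$ satisfies both

$$c\bar x=\bar\lambda\mu\,\frac{\bar p}{q}\qquad\text{and}\qquad cx=\bar\lambda\bar\mu\,\frac{p}{\bar q}.\tag{8}$$

Subtracting these from 1 and using the formulas for $q$ and $\bar q$, we get

$$1-c\bar x=(\mu+\bar\mu\lambda)\,\frac pq\qquad\text{and}\qquad1-cx=(\bar\mu+\mu\lambda)\,\frac{\bar p}{\bar q}.\tag{9}$$

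By (9), $e^{-nI}=(q/p)^{nx}(\bar q/\bar p)^{n\bar x}$ is the right-hand side of (2), provided that $c=2/(1+\sqrt\Delta)$.

To check this, let $R=p\bar p/(q\bar q)$. Multiplying the two equations in (8), and then the two in (9), gives

$$c^2x\bar x=\bar\lambda^2\mu\bar\mu\,R,\qquad1-c+c^2x\bar x=(\lambda+\bar\lambda^2\mu\bar\mu)\,R.$$

Hence $1-c=\lambda R\ge0$ and

$$\Delta=1+\frac{4\lambda R}{c^2}=1+\frac{4(1-c)}{c^2}=\Big(\frac2c-1\Big)^2.$$

As $0<c\le1$, it follows that $\sqrt\Delta=2/c-1$. □

**2. Passage to the Markov chain.** We return to the setting of Theorem 1, where $\lambda<1$ by irreducibility. Reversibility makes $P$ self-adjoint for the inner product $\langle u,v\rangle=\pi(uv)$. It fixes the constants, and its eigenvalues on their orthogonal complement are at most $\lambda$. Writing $u=\pi(u)+(u-\pi(u))$, we obtain

$$\langle u,Pu\rangle\le\lambda\,\pi(u^2)+\bar\lambda\,\pi(u)^2\qquad\text{for all }u:E\to\mathbb R.\tag{10}$$

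We first derive from (10) an inequality for an arbitrary density $h$, and then choose $h$ affine in $f$.

2.1. *Step* 1.

PROPOSITION 2. *Let $h>0$ satisfy $\pi(h)=1$, and put $w=\lambda+\bar\lambda/h$. Then*

$$\mathbb E_\pi\Big[\prod_{k=1}^n\frac1{w(X_k)}\Big]\le1.$$

PROOF. By the Cauchy–Schwarz inequality, $\pi(u)^2\le\pi(h)\,\pi(u^2/h)=\pi(u^2/h)$. So (10) gives $\langle u,Pu\rangle\le\pi(wu^2)$ for all $u$.

Put $g=w^{-1/2}$ and $Tu=g\,P(gu)$. The operator $T$ is self-adjoint and has nonnegative entries, so

$$|\langle u,Tu\rangle|\le\langle|u|,T|u|\rangle=\langle g|u|,P(g|u|)\rangle\le\pi(wg^2u^2)=\pi(u^2).$$

Thus $\|T\|\le1$. By the Markov property, the expectation in the statement equals

$$\langle g,T^{n-1}g\rangle\le\pi(g^2)=\pi(1/w).$$

Finally, $1/w$ is a weighted harmonic mean of $1$ and $h$, so it is at most their arithmetic mean $\lambda+\bar\lambda h$. Hence $\pi(1/w)\le1$. □

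2.2. *Step* 2.

THEOREM 2. *Inequality (4) holds for every $p\in[\mu,1)$ and every $n\ge1$.*

PROOF. Take

$$h=f\,\frac p\mu+\bar f\,\frac{\bar p}{\bar\mu},$$

which is positive and has $\pi(h)=p+\bar p=1$. The function $\varphi(s)=-\log(\lambda+\bar\lambda/s)$ is concave on $(0,\infty)$, since its derivative $\bar\lambda/(\lambda s^2+\bar\lambda s)$ decreases. Moreover, $\varphi(p/\mu)=\log(p/q)$ and $\varphi(\bar p/\bar\mu)=\log(\bar p/\bar q)$. Therefore

$$\frac1w=e^{\varphi(h)}\ge\Big(\frac pq\Big)^{f}\Big(\frac{\bar p}{\bar q}\Big)^{\bar f}.$$

Evaluate this at $X_1,\dots,X_n$, multiply, and apply Proposition 2. □

PROOF OF THEOREM 1. Since $p/q\ge1\ge\bar p/\bar q$, the random variable in (4) is at least $e^{nJ(p)}$ on the event $\{S_n\ge nx\}$. Markov's inequality gives

$$\mathbb P_\pi[S_n\ge nx]\le e^{-nJ(p)}\qquad\text{for every }p\in[\mu,1).$$

Choosing $p$ to maximize $J$, we obtain both (2) and (3) from Proposition 1. □

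REMARK 1. Aperiodicity was not used, and the finiteness of $E$ served only to obtain (10). The proof applies unchanged to any stationary reversible chain on a measurable space for which (10) holds on $L^2(\pi)$ with some $\lambda\in[0,1)$. This extension was already pointed out by Miasojedow (2014).

REMARK 2. Formula (5) also shows how little is lost in (3). Let $v_-$ and $v_+$ be the minimum and the maximum of $y\bar y$ on $[\mu,x]$. By (7), $J'(p)<0$ for $p>x$, so only $p\le x$ matters. With $\delta=p-\mu$, we have

$$\int_q^p(x-y)\,dy=\bar\lambda\,\delta\,\Big(\varepsilon-\frac{1+\lambda}2\,\delta\Big),$$

which is largest at $\delta=\varepsilon/(1+\lambda)$. This explains the choice made in (6), and gives

$$\frac{1-\lambda}{1+\lambda}\,\frac{\varepsilon^2}{2v_+}\le I\le\frac{1-\lambda}{1+\lambda}\,\frac{\varepsilon^2}{2v_-}.$$

For $\mu=1/2$ and $\varepsilon\to0$, both sides are equivalent to $2\varepsilon^2(1-\lambda)/(1+\lambda)$.

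**3. Comparisons.** For $\lambda=0$ we have $q=\mu$. Theorem 2 is then Hoeffding's (1963) convexity argument, and (6) is the usual proof of Pinsker's inequality for two Bernoulli laws.

León and Perron (2004) dominate $P$ by the kernel that stays put with probability $\lambda$ and otherwise resamples from $\pi$. Inequality (10) is that domination, and the symmetrized operator $T$ is also found in their paper and its predecessors. They go on to construct the dominating chain, compare it with a two-state chain in the convex order, and let $n\to\infty$ to compare Perron eigenvalues. They then compute the Legendre transform of the logarithm of the two-state eigenvalue $\theta(t)$, which involves a square root (their Appendix A). Finally, they locate the minimum of $I/(x-\mu)^2$ using three derivatives of $I$ (their Appendix B). Here Theorem 2 replaces the comparison of chains, (7)–(9) replace the Legendre transform, and the single line (6) replaces the minimization. The reason is that

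$$e^t=\frac{p\bar q}{q\bar p},\qquad\theta(t)=\frac{\bar q}{\bar p}$$

is a rational parametrization of the curve $(e^t,\theta(t))$, so the square root appears only in the final answer.

The closest argument to ours is that of Kachaiev (2026). He bounds the norm of the tilted dominating operator by $r$ whenever

$$r>\lambda\max e^{tf}\qquad\text{and}\qquad\bar\lambda\,\pi\Big(\frac{e^{tf}}{r-\lambda e^{tf}}\Big)\le1.\tag{11}$$

With equality, the second condition is the eigenvalue equation of Miasojedow (2014). The Cauchy–Schwarz step in Proposition 2 is Kachaiev's: with $w=re^{-tf}$, condition (11) reads $h>0$ and $\pi(h)\le1$. He also uses convexity in $f$ to reach the endpoints of its range, as we do in Step 2.

The difference lies in the order of the choices. Kachaiev fixes $t$ and the desired value of $r$, and must then verify (11). This takes a separate proposition for the first condition. For the second it takes a reduction to a quadratic inequality, the weighted arithmetic–geometric mean inequality, and Hoeffding's lemma for an auxiliary Bernoulli law. We choose $h$ first, so that positivity is automatic and the second condition becomes $p+\bar p=1$. We also obtain (2), for which Miasojedow (2014) still relies on the original two-state computation. On the other hand, Fan, Jiang and Sun (2021) and Kachaiev (2026) treat nonreversible chains and time-dependent functions, which lie outside Theorem 1 and are not considered here.

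## APPENDIX

The optimality of (2), also due to León and Perron (2004), is not needed above, but it follows quickly from (8) and (9).

For $a\in(0,1)$, write $a_1=a$ and $a_0=\bar a$. Let $0\le\lambda<1$, and consider the stationary chain on $\{0,1\}$ with transitions $M(i,j)=\lambda\delta_{ij}+\bar\lambda\mu_j$, together with $f(i)=i$. This chain is reversible, with second eigenvalue $\lambda$. We show that

$$\lim_{n\to\infty}n^{-1}\log\mathbb P[S_n\ge nx]=-I.$$

Let $p$, $q$ and $c$ be as in (8), and let $\tilde{\mathbb P}$ be the law of the stationary chain with transitions $\tilde M(i,j)=\bar c\,\delta_{ij}+cx_j$. The four equations in (8) and (9) say exactly that

$$\tilde M(i,j)=\frac{p_j}{q_i}\,M(j,i)=\frac{p_j\,\mu_i}{q_i\,\mu_j}\,M(i,j).$$

Multiplying along a path of length $n$, we find that the likelihood ratio satisfies

$$\frac{d\tilde{\mathbb P}}{d\mathbb P}\le C\,(p/q)^{S_n}(\bar p/\bar q)^{\,n-S_n},$$

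with $C$ independent of $n$. On the event $A_n=\{nx\le S_n\le nx+\sqrt n\}$ the right-hand side is $e^{nI+O(\sqrt n)}$.

Under $\tilde{\mathbb P}$ the chain has mean $x$ and asymptotic variance $x\bar x(2-c)/c>0$. By the central limit theorem for finite ergodic chains, $\tilde{\mathbb P}[A_n]$ has a positive limit. Hence $\mathbb P[S_n\ge nx]\ge e^{-nI-O(\sqrt n)}$ for large $n$, and Theorem 1 supplies the matching upper bound. Together with Remark 2, this shows that the constant in (3) cannot be improved either.
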